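\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nott}{\mathcal N}
\newcommand{\bN}{\mathbf N}
\newcommand{\bG}{\mathbf G}

\newtheorem{dummy}{Dummy}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{prop}[dummy]{Proposition}
\newtheorem{cor}[dummy]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{convention}[dummy]{Convention}

\begin{document}

\title[Relations of the Nottingham group]{The number of relations of the Nottingham group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20E18; secondary 20F05, 20J06, 17B50, 17B56}
\keywords{Nottingham group, pro-$p$ presentation, graded Lie algebra, restricted cohomology}

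\begin{abstract}
The {\em Nottingham group} over $\F_q$ is the pro-$p$ group of normalized automorphisms of $\F_q[[t]]$.
Ershov proved that it is finitely presented when $q$ is an odd prime.

We determine its minimal number of relations for every odd $q$.
That number is five if $q$ is a prime greater than three, and four if $q=3$.
If $q=p^f$ with $f>1$ it equals $2f(f-1)+f\min\{5,(p+1)/2\}$.
In particular, the Nottingham group is finitely presented over every finite field of odd characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The {\em Nottingham group} $\Nott(\F_q)$, over the field with $q=p^f$ elements,
consists of the automorphisms of the $\F_q$-algebra $\F_q[[t]]$ of the form
$t\mapsto t+a_1t^2+a_2t^3+\cdots$.
It is a finitely generated pro-$p$ group, and it contains a copy of every countably based pro-$p$ group~\cite{Cam}.
The minimal numbers of generators and relations of a pro-$p$ group $G$ are
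$d(G)=\dim H^1(G,\F_p)$ and $r(G)=\dim H^2(G,\F_p)$, see~\cite[I.4]{Serre}.
We assume throughout that $p$ is odd, and our goal is to compute $r(\Nott(\F_q))$.

The usual way of bounding the relations of a pro-$p$ group is to present an associated graded Lie algebra.
Here that gives no bound at all.
Caranti showed in~\cite{Car} that the Lie algebra of the lower central series of $\Nott(\F_p)$
is not finitely presented, although it has a finitely presented central extension with infinite-dimensional centre.
Avitabile proved the same for the Lie algebra $L$ of the congruence filtration, for $p>3$, in~\cite{Avi}.
Thus, $L$ needs a new relation in every degree divisible by $p$.

Nevertheless, Ershov proved in~\cite{Ers} that $\Nott(\F_p)$ is finitely presented as a pro-$p$ group,
which answered the odd case of~\cite[Problem~14.55]{Kou}.
His presentation has at most $p+2$ relations,
and he conjectured that the right number is five for $p>3$.\footnote{The bound
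and the conjecture are quoted from memory. None of our proofs depends on~\cite{Ers}.}
We know of no later improvement, nor of a bound independent of $p$.
Our first result settles the question.

\begin{theorem}\label{thm:prime}
If $p>3$ then $r(\Nott(\F_p))=5$, and $\Nott(\F_p)$ has a pro-$p$ presentation of the form
\[
\langle x,y\mid x^p,\ y^p,\ r_1,\ r_2,\ r_3\rangle.
\]
Furthermore, $r(\Nott(\F_3))=4$, and $\Nott(\F_3)$ has a presentation of the same form without $r_3$.
\end{theorem}

We do not write down the relators $r_j$.
However, Theorem~\ref{thm:prime} will follow from the more precise Theorem~\ref{thm:main},
which gives the degrees of a basis of the second cohomology group.

We know of no earlier proof of finite presentability over non-prime fields of odd characteristic.
Our second result gives the exact number of relations there as well.

\begin{theorem}\label{thm:nonprime}
Let $q=p^f$, with $p$ odd and $f>1$.
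Then $\Nott(\F_q)$ is a finitely presented pro-$p$ group, with $d(\Nott(\F_q))=2f$ and
\[
r(\Nott(\F_q))=2f(f-1)+f\min\{5,(p+1)/2\}.
\]
\end{theorem}

A related method is used by Avitabile and Mattarei in~\cite{AM} for {\em Nottingham algebras,}
a class of thin Lie algebras modelled on that of~\cite{Car}.
They carry a relation along a periodic algebra through the adjoint action of two elements $v_1$ and $v_2$,
which advance by one and two diamonds.
They evaluate the coefficients by Lucas' theorem, and switch to a second calculation in the residue classes where the first one degenerates.
The outcome is that finitely many relations determine the algebra up to central elements.

We run an induction on the central elements themselves.
The adjoint action cannot move those, so we use the divided powers
$(\ad e_1)^p/p!$ and $(\ad e_2)^p/p!$, where $e_1$ and $e_2$ generate $L$.
These advance by one and two periods of $L$.
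In Section~\ref{sec:calculations} we show that they produce every central relation, from the third period on, out of earlier ones.
The group detects them because they give the first two differentials of a spectral sequence, which we construct in Section~\ref{sec:main}.
Over the prime field we also need certain cup products to be nonzero.
We prove that in Section~\ref{sec:proof_main}, using the adjoint action of elements analogous to $v_1$ and $v_2$.
Theorem~\ref{thm:nonprime} is proved in Section~\ref{sec:nonprime}.

\section{The Nottingham group and its Lie algebra}\label{sec:group}

Let $\F$ be an algebraic closure of $\F_p$.
We take cohomology with coefficients in $\F$, which does not affect dimensions.
Let $\bN$ be the group scheme over $\F$ whose points over an algebra $R$ are the continuous automorphisms
$t\mapsto t+\sum_{j\ge1}a_jt^{j+1}$ of $R[[t]]$.
Its coordinate ring $A=\F[a_1,a_2,\ldots]$ is a graded Hopf algebra, with $a_j$ of degree $j$.
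The functions
\[
h_1=a_1,\qquad h_2=a_2-a_1^2
\]
are homomorphisms of $\bN$ to the additive group.
For $i=1,2$ we have one-parameter subgroups
\[
\phi_i(s)=\exp(s\,t^{i+1}d/dt)\colon\quad t\mapsto t(1-ist^i)^{-1/i},
\]
which are defined over $\Z[1/2]$ and then reduced modulo $p$.
They satisfy $h_j(\phi_i(s))=\delta_{ij}s$.

The Lie algebra of $\bN$ is the completion of the graded restricted Lie algebra
$L=\bigoplus_{j\ge1}\F e_j$, where $e_j=t^{j+1}d/dt$ has degree $j$, and
\[
[e_j,e_m]=(m-j)e_{j+m},\qquad e_j^{[p]}=\epsilon_je_{pj}.
\]
Here $\epsilon_j=1$ if $p\mid j$, and $\epsilon_j=0$ otherwise.
As $p$ is odd, $[L,L]$ is spanned by the $e_j$ with $j\ge3$.

Let $\Fr$ be the endomorphism of $\bN$ which raises all coordinates to the $p$th power, and let $\bN_1$ be its kernel.
The coordinate ring of $\bN_1$ is the graded dual of the restricted enveloping algebra $u(L)$, see~\cite[I.9.6]{Jan}.
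Hence
\[
H^m:=H^m(\bN_1,\F)
\]
is the restricted cohomology of $L$.
We write $H^m(L)$ for its ordinary cohomology.

\begin{convention}\label{conv}
Both $H^m$ and $H^m(L)$ are the direct sums of their homogeneous components $H^m_n$ and $H^m(L)_n$.
The word {\em degree} always refers to $n$.
The group $\bN$ is the inverse limit of the unipotent algebraic groups with coordinates $a_1,\ldots,a_n$,
and all our cochain complexes are unions of the corresponding complexes for those quotients.
Results on algebraic groups are applied to the quotients, and then carried to the limit.
Similarly, in a calculation in a given degree we may factor out all components of higher degree, so that all sums are finite.
\end{convention}

Using normalized cochains we see that $H^m_n=0$ for $n<m$.
The space $H^1=H^1(L)$ has a basis dual to $e_1,e_2$.
It consists of the restrictions of $h_1$ and $h_2$, which we denote by the same symbols.

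\begin{definition}\label{def:theta}
Conjugation by $\phi_i(s)$ acts on $H^*$, polynomially in $s$.
We let $\theta_i$ be the coefficient of $s^p$ in this action.
It maps $H^m_n$ to $H^m_{n-pi}$.
\end{definition}

According to~\cite{Hoch}, the space $H^2$ classifies, in a natural way,
the central extensions of restricted Lie algebras of $L$ by $\F$, where the $p$-map is zero on $\F$.
The map $H^2\to H^2(L)$ forgets the $p$-map.
We need Hochschild's exact sequence from that paper in the following form.

\begin{prop}\label{prop:sequence}
There is a graded subspace $T=\bigoplus_{k\ge1}T_{pk}$ of $H^2$, with $\dim T_{pk}=1$, and an exact sequence of graded spaces
\[
0\to T\to H^2\to H^2(L)\to H^1\otimes T\to H^3\to H^3(L),
\]
where $H^1\otimes T\to H^3$ is the cup product.
\end{prop}

\begin{proof}
The enveloping algebra $U(L)$ is free over the central polynomial subalgebra generated by the elements $e_j^p-e_j^{[p]}$,
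and factoring those out gives $u(L)$.
The resulting multiplicative spectral sequence converges to $H^*(L)$.
Its second page is $H^*\otimes\Lambda^*T$, where $T$ is the graded dual of the span of those elements.
Because $H^1=H^1(L)$, the transgression $T\to H^2$ is injective, and we identify $T$ with its image.
It follows that the differential $\Lambda^2T\to H^2\otimes T$ is injective as well.
The differential $H^1\otimes T\to H^3$ is the cup product, up to sign.
Hence its kernel is the cokernel of $H^2\to H^2(L)$, and its image is the kernel of $H^3\to H^3(L)$.
\end{proof}

\section{The degrees of the relations}\label{sec:main}

Spectral sequences leading from restricted Lie algebras to $p$-groups go back to May~\cite{May}.
To compute differentials we construct one from the Lang map.
Studying a finite group of rational points by induction to the algebraic group is a technique of Bendel, Nakano and Pillen, see~\cite{BNP}.

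Let $E^*=(H^*)^{\otimes f}$ be the cohomology of $\bN_1^f$, with the factors indexed by $\nu\in\Z/f\Z$.
We write $h_{i,\nu}$ and $\theta_{i,\nu}$ for the class $h_i$ and the operator $\theta_i$ in the factor $\nu$.

\begin{prop}\label{prop:ss}
There is a spectral sequence with first page $E^*$ which converges to $H^*(\Nott(\F_q),\F)$.
Its $m$th differential $\partial_m$ lowers degrees by $m(p-1)$, and the following assertions hold:
\begin{itemize}
\item[(a)]
all differentials vanish on $E^0$ and $E^1$;
\item[(b)]
$\partial_1\xi=\sum_\nu h_{1,\nu+1}\cdot\theta_{1,\nu}\xi$;
\item[(c)]
if $\xi\in E^2$ has degree divisible by $p$, and $\theta_{1,\nu}\xi=0$ for all $\nu$,
then $\partial_2\xi$ is represented by $\sum_\nu h_{2,\nu+1}\cdot\theta_{2,\nu}\xi$.
\end{itemize}
\end{prop}

\begin{proof}
Set $\bG=\bN^f$, and let $\tau$ be the shift $\tau(g)_\nu=g_{\nu+1}$.
Consider the two actions of $\bG$ on itself given by
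\[
x\mapsto\Fr(g)\,x\,\tau(g)^{-1}
\qquad\textrm{and}\qquad
x\mapsto\Fr(g)\,x.
\]
The stabilizers of the identity are isomorphic to $\Nott(\F_q)$ and $\bN_1^f$, respectively.
On each quotient of Convention~\ref{conv} both actions are transitive, the former by the Lang--Steinberg theorem.
Hence in each case the coordinate ring of $\bG$ is induced from the trivial module of the stabilizer.
Induction from a finite subgroup scheme is exact, and so the cohomology of $\bG$ with those coefficients
is the cohomology of the stabilizer~\cite[I.4.6, I.5.13]{Jan}.
The isomorphism is given by restriction and evaluation at $x=1$.

Explicitly, let $K^n$ be the space of regular functions $c(g_1,\ldots,g_n;x)$ on $\bG^{n+1}$, and set
\begin{align*}
(Dc)(g_0,\ldots,g_n;x)&=c\bigl(g_1,\ldots,g_n;\Fr(g_0)^{-1}x\,\tau(g_0)\bigr)\\
&\quad+\sum_{j=1}^n(-1)^jc(g_0,\ldots,g_{j-1}g_j,\ldots,g_n;x)\\
&\quad+(-1)^{n+1}c(g_0,\ldots,g_{n-1};x).
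\end{align*}
Define $d$ by the same formula with $\tau(g_0)$ omitted.
Then $(K,D)$ has cohomology $H^*(\Nott(\F_q),\F)$, and $(K,d)$ has cohomology $E^*$.
For a regular function $\alpha$ on $\bG$, the cup product in $(K,d)$ is
\[
(\alpha\cup c)(g_0,\ldots,g_n;x)=\alpha(g_0)\,c\bigl(g_1,\ldots,g_n;\Fr(g_0)^{-1}x\bigr).
\]

Right translations of the variable $x$ commute with $d$ and with these cup products.
For $g\in\bG(\F)$, any $d$-cocycle $c$ is cohomologous to
\[
c(g^{-1}g_1g,\ldots,g^{-1}g_ng;\Fr(g)^{-1}x),
\]
because inner automorphisms act trivially on cohomology.
Evaluating at $x=\Fr(g)$ shows that right translation by $\Fr(g)$ induces conjugation by $g$ on $E^*$.
Since $\Fr(\phi_i(s))=\phi_i(s^p)$, the operator $\theta_{i,\nu}$ is induced by the derivative at $s=0$
of right translation by $\phi_i(s)$ in the factor $\nu$.
We denote that operator on $K$ by $\theta_{i,\nu}$ as well.

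The components of $A$ of degrees one and two have bases $\{h_1\}$ and $\{h_2,h_1^2\}$.
Hence for $\varphi\in A$ we have
\begin{equation}\label{eq:taylor}
\varphi(xg)=\Bigl(\varphi+h_1(g)\theta_1\varphi+h_2(g)\theta_2\varphi+\tfrac12h_1(g)^2\theta_1^2\varphi\Bigr)(x)+\cdots,
\end{equation}
up to terms of degree at least three in $g$.
The coefficients are found by setting $g=\phi_i(s)$.

Grade $K$ by giving the coordinate $a_j$ degree $j$ in each of the variables $g_1,\ldots,g_n$, and degree $pj$ in the variable $x$.
Then $d$ preserves degrees.
Expanding right translation by $\tau(g_0)$ according to its degree $m$ in $g_0$ we get
$D=d+D_1+D_2+\cdots$, where $D_m$ lowers degrees by $m(p-1)$.
The increasing filtration of $(K,D)$ by degree is exhaustive and bounded below.
Its spectral sequence therefore converges, and is the required one after we discard the pages whose differential vanishes for reasons of degree modulo $p-1$.

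Assertion~(a) holds because $E^1$ lies in degrees one and two, while $E^2$ vanishes in degrees less than two; the case of $E^0=\F$ is clear.
Write $\alpha_\nu=h_{1,\nu+1}$ and $\Theta_\nu=\theta_{1,\nu}$.
Equation~\eqref{eq:taylor} gives
\begin{align*}
D_1c&=\sum_\nu\alpha_\nu\cup\Theta_\nu c,\\
D_2c&=\sum_\nu h_{2,\nu+1}\cup\theta_{2,\nu}c+\frac12\sum_{\mu,\nu}(\alpha_\mu\alpha_\nu)\cup\Theta_\mu\Theta_\nu c,
\end{align*}
where $\alpha_\mu\alpha_\nu$ is the product of functions.
The former equation proves~(b).

To prove~(c), let $c$ be a homogeneous $d$-cocycle representing $\xi$, and write $\Theta_\nu c=du_\nu$ with $u_\nu$ homogeneous.
Then $c'=\sum_\nu\alpha_\nu\cup u_\nu$ satisfies $dc'=-D_1c$, and so $\partial_2\xi$ is represented by $D_2c+D_1c'$.
We add to this the $d$-coboundary of $\frac12\sum_{\mu,\nu}(\alpha_\mu\alpha_\nu)\cup\Theta_\mu u_\nu$.
Using $d(\alpha_\mu\alpha_\nu)=-\alpha_\mu\cup\alpha_\nu-\alpha_\nu\cup\alpha_\mu$ we obtain
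\[
\sum_\nu h_{2,\nu+1}\cup\theta_{2,\nu}c
+\frac12\sum_{\mu,\nu}\alpha_\mu\cup\alpha_\nu\cup(\Theta_\mu u_\nu-\Theta_\nu u_\mu).
\]
Each $\Theta_\mu u_\nu-\Theta_\nu u_\mu$ is a $1$-cocycle of degree divisible by $p$, and hence a coboundary.
This proves~(c).
\end{proof}

We say that a class in $E^2$ {\em survives} if all differentials vanish on it.
By Assertion~(a) we have $d(\Nott(\F_q))=2f$,
and $r(\Nott(\F_q))$ is the dimension of the graded subspace of $E^2$ formed by the surviving classes.
We can now state our result over the prime field in full.

\begin{theorem}\label{thm:main}
Let $q=p$.
The space of surviving classes has a homogeneous basis with the following degrees:
\begin{itemize}
\item[(a)] $5,\ 7,\ p,\ p,\ 2p$, if $p\ge11$;
\item[(b)] $5,\ 7,\ 7,\ 14,\ 14$, if $p=7$;
\item[(c)] $5,\ 5,\ 10,\ 10,\ 15$, if $p=5$;
\item[(d)] $3,\ 6,\ 9,\ 9$, if $p=3$.
\end{itemize}
\end{theorem}

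This gives the values of $r(\Nott(\F_p))$ claimed in Theorem~\ref{thm:prime}.
To get the stated form of the presentation, note that $\phi_1(1)$ and $\phi_2(1)$ have order $p$.
They generate $\Nott(\F_p)$, being dual to $h_1$ and $h_2$.
Map the free pro-$p$ group $F$ on $x,y$ onto $\Nott(\F_p)$ accordingly, with kernel $R\le F^p[F,F]$.
Then $x^p$ and $y^p$ are linearly independent in $R/R^p[R,F]$, because they are so modulo $F^{p^2}[F,F]$.
Completing them to a basis of that space yields a minimal set of relators.
Thus, Theorem~\ref{thm:prime} follows from Theorem~\ref{thm:main}.

\section{General calculations in the Lie algebra}\label{sec:calculations}

In this section we describe $H^2$ and the action of $\theta_1$ and $\theta_2$ on it.
A $2$-cochain $c$ of degree $n$ on $L$ is given by the scalars $c_m=c(e_m,e_{n-m})$ for $0<m<n$, subject to $c_{n-m}=-c_m$.
If $j,m,l$ are positive integers with sum $n$, then the cyclic sum of $c([e_j,e_m],e_l)$ equals
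\begin{equation}\label{eq:J}
J(j,m)=(m-j)c_{j+m}-(n-j-2m)c_j+(n-2j-m)c_m.
\end{equation}
The cocycles are defined by $J=0$, and the coboundaries are the multiples of $c_m=n-2m$.

Set $w(m)=\binom{m+1}{3}$.
This odd function satisfies the identity
\begin{equation}\label{eq:w}
(m-j)w(j+m)+(j+2m)w(j)-(2j+m)w(m)=0
\end{equation}
over the integers.
Set $\pi=p$ if $p>3$, and $\pi=9$ if $p=3$.
By Lucas' theorem, $w$ has period $\pi$ modulo $p$.

The description of $H^2(L)$ in the next lemma is essentially known, compare~\cite{Avi,Ers}.
The degrees $5$ and $7$ already occur in characteristic zero~\cite{Gon}, and $w$ gives the familiar Virasoro cocycle.

\begin{lemma}\label{lemma:H2L}
The space $H^2(L)_n$ has dimension one if $n\in\{5,7\}$ or $\pi\mid n$, and is zero otherwise.
If $\pi\mid n$ then it is spanned by the class $\omega_n$ of the cocycle $c_m=w(m)$.
Furthermore, $H^3(L)_n=0$ for $n\le8$.
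\end{lemma}

\begin{proof}
For $3\le m<n$, the equations $J(1,m-1)=0$ and $J(2,m-2)=0$ express $(m-2)c_m$ and $(m-4)c_m$ through earlier terms.
Hence a cocycle is determined by $(c_1,c_2)$.
There is a nonzero coboundary for each $n\ge3$.
Consequently, $\dim H^2(L)_n\le1$, with equality exactly when $(c_1,c_2)$ can be arbitrary.
Counting unknowns and equations shows that equality fails for $n\le4$ and holds for $n=5,7$.

If $p\mid n$, Equation~\eqref{eq:w} shows that the only candidate with $(c_1,c_2)=(0,1)$ is $c_m=w(m)$.
The condition $c_{n-1}=-c_1$ reads $\binom n3\equiv0\pmod p$, which forces $\pi\mid n$.
Conversely, if $\pi\mid n$ then $c_m=w(m)$ is a cocycle, and is not a coboundary.

Now suppose $p\nmid n$, with $n\ge6$ and $n\neq7$.
A cocycle satisfies
\begin{align*}
c_3&=(n-5)c_1-(n-4)c_2,&2c_4&=(n-7)c_1-(n-5)c_3,\\
3c_5&=(n-9)c_1-(n-6)c_4,&c_5&=(n-8)c_2-(n-7)c_3.
\end{align*}
Comparing the two resulting expressions for $6c_5$ we find
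\[
n(n-7)\bigl((n-4)c_1-(n-2)c_2\bigr)=0.
\]
This is a nontrivial condition unless $n\equiv7\pmod p$.
In that case $n>7$, $p\neq7$ and $c_5=-c_2$.
The equations $J(1,5)=J(1,6)=J(2,5)=0$ then give $c_6=-c_1$, $5c_7=-7c_1$ and $3c_7=-7c_2$.
Hence $3c_1=5c_2$, which is again nontrivial.

Finally, there are no nonzero $3$-cochains in degrees less than $6$.
In degrees $6,7,8$ the $2$-cochains have dimensions $2,3,3$, the $2$-cocycles have dimensions $1,2,1$, and the $3$-cochains have dimensions $1,1,2$.
Hence all those $3$-cochains are coboundaries.
\end{proof}

Let $Z$ be the graded space with a basis consisting of elements $b_k$ of degree $pk$, for $k\ge1$,
and elements $z_n$ of degree $n$, for the positive multiples $n$ of $\pi$.
We read $z_n=0$ if $\pi\nmid n$.
Make $M=L\oplus Z$ into a restricted Lie algebra, with $Z$ central and $Z^{[p]}=0$, by setting
\[
[e_j,e_m]=(m-j)e_{j+m}+w(j)z_{j+m},\qquad e_j^{[p]}=\epsilon_je_{pj}+b_j.
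\]
By Jacobson's criterion~\cite[Chapter~V, Theorem~11]{Jac}, such a $p$-map exists if each derivation
$(\ad e_j)^p-\epsilon_j\ad e_{pj}$ of $M$ vanishes.
That derivation maps $M$ into $Z$ and kills $Z$, and so it kills $[M,M]$.
It also kills $e_1$ and $e_2$, as all degrees in $Z$ are divisible by $p$.
Hence it does vanish.

Pushing out the extension $M$ along a linear form on $Z_{pk}$ gives a linear map $Z_{pk}^*\to H^2_{pk}$.
We call a degree $n$ {\em exceptional} if $(p,n)$ is one of $(3,5)$, $(3,7)$ and $(5,7)$.

\begin{prop}\label{prop:H2}
The following assertions hold:
\begin{itemize}
\item[(a)]
the map $Z_{pk}^*\to H^2_{pk}$ is bijective, and $T_{pk}$ corresponds to the forms which vanish on $z_{pk}$;
\item[(b)]
if $p\nmid n$, then $H^2_n$ has dimension one when $n\in\{5,7\}$ and $n<p$, and is zero otherwise;
\item[(c)]
$h_iT_{pk}=0$ if and only if the degree $pk+i$ is exceptional;
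\item[(d)]
$H^3_n=(H^1T)_n$ for $n\le8$, and hence $H^3_n=0$ if $n\le3$ or $n$ is exceptional.
\end{itemize}
\end{prop}

\begin{proof}
The image in $H^2(L)$ of $\psi\in Z_{pk}^*$ is zero exactly when $\psi(z_{pk})=0$.
In that case the extension is $L\oplus\F$ as a Lie algebra.
Its Lie sections all agree on $[L,L]$, which contains $L^{[p]}$, and so they respect the $p$-map only if $\psi(b_k)=0$.
Thus, the map in~(a) is injective.
It is surjective because $\dim H^2_{pk}\le1+\dim H^2(L)_{pk}=\dim Z_{pk}$.

Suppose $p\nmid n$.
By Proposition~\ref{prop:sequence}, the space $H^2_n$ is the kernel of
\begin{equation}\label{eq:obstruction}
H^2(L)_n\to(H^1\otimes T)_n.
\end{equation}
Both spaces here have dimension at most one.
The former is zero unless $n\in\{5,7\}$, and the latter is zero if $n<p$.
This leaves the exceptional degrees, where we claim that the map is nonzero.

In fact, consider a restricted central extension of $L$ by $\F z$, with cocycle $c$ of exceptional degree $n$.
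It satisfies $(\ad e_1)^p=(\ad e_2)^p=0$.
If $n=p+2$ then $(\ad e_1)^pe_2=(p-1)!\,c_1z$, whence $c_1=0$.
If $(p,n)=(3,7)$ then $(\ad e_2)^3e_1=-c_2z$, whence $c_2=0$.
Because $(c_1,c_2)$ is arbitrary for ordinary cocycles of these degrees, the claim follows.

Therefore, the map~\eqref{eq:obstruction} is bijective in the exceptional degrees, and zero in the other degrees prime to $p$.
Assertions~(b), (c) and~(d) now follow from Proposition~\ref{prop:sequence} and Lemma~\ref{lemma:H2L}.
\end{proof}

From now on we identify $H^2_{pk}$ with $Z_{pk}^*$.
To compute $\theta_i$ we lift $\Ad\phi_i(s)$ to $M$.
Fix $i\in\{1,2\}$ and set $\lambda_i=(i^2-1)/12$, so that
\[
\lambda_1=0,\qquad\lambda_2=1/4.
\]
Define a linear map $\sigma\colon L\to M$ by $\sigma(e_n)=e_n-\lambda_iz_n$.

\begin{lemma}\label{lemma:lift}
There are automorphisms $\Phi(s)$ of the restricted Lie algebra $M$, truncated as in Convention~\ref{conv},
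which preserve $Z$ and satisfy $\Phi(s)\circ\sigma=\sigma\circ\Ad\phi_i(s)$.
They depend polynomially on $s$, the coefficient of $s^m$ raises degrees by $mi$, and
\[
\Phi(s)z_n=\sum_{m\ge0}i^m\binom{n/i+m}{m}s^mz_{n+mi}.
\]
\end{lemma}

\begin{proof}
Let $V$ be the free $\Z_{(p)}$-module on symbols $e_n$ and $z_n$, for all $n\ge1$.
Give it the bilinear product
\[
e_j\cdot e_m=(m-j)e_{j+m}+w(j)z_{j+m},\quad
e_j\cdot z_m=(j+m)z_{j+m},\quad
z_j\cdot V=0.
\]
The submodule $I$ spanned by $pV$ and the $z_n$ with $\pi\nmid n$ is an ideal.
The algebra $(V/I)\otimes\F$ is the Lie subalgebra of $M$ spanned by the $e_n$ and the $z_n$.

Left multiplication $\Delta$ by $e_i$ is a derivation of $V$.
On the products $e_j\cdot z_m$ this is a direct check, and on the products $e_j\cdot e_m$ it amounts to the Jacobi identity and Equation~\eqref{eq:w}.
Set $\tilde e_n=e_n-\lambda_iz_n$ in $V$.
Because $w(i)=2i\lambda_i$ we have $\Delta\tilde e_n=(n-i)\tilde e_{n+i}$, and so
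\begin{equation}\label{eq:divided}
\frac{\Delta^m}{m!}\tilde e_n=i^m\binom{n/i+m-2}{m}\tilde e_{n+mi},
\quad
\frac{\Delta^m}{m!}z_n=i^m\binom{n/i+m}{m}z_{n+mi}.
\end{equation}
All these coefficients belong to $\Z_{(p)}$.
If $\pi\nmid n$ and $\pi\mid n+mi$, then $\pi\nmid m$, and the last binomial coefficient vanishes modulo $p$ by Lucas' theorem.
Hence the operators $\Delta^m/m!$ preserve $I$, and $\exp(s\Delta)$ induces an automorphism $\Phi(s)$ of $(V/I)\otimes\F$.
Since $\Ad\phi_i(s)$ is the reduction of $\exp(s\ad e_i)$, Equation~\eqref{eq:divided} shows $\Phi(s)\circ\sigma=\sigma\circ\Ad\phi_i(s)$.

Extend $\Phi(s)$ linearly to $M$ by setting
$\Phi(s)b_j=(\Phi(s)e_j)^{[p]}-\epsilon_j\Phi(s)e_{pj}$.
This element lies in $Z$, because $\Ad\phi_i(s)$ respects the $p$-map of $L$, and it equals $b_j$ up to terms of higher degree.
Thus, $\Phi(s)$ is a Lie automorphism of $M$.
It respects the $p$-map on a basis, and hence everywhere.
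\end{proof}

All degrees in $Z$ being multiples of $p$, the restriction of $\Phi(s)$ to $Z$ has the form $1+s^p\vartheta_i+\cdots$,
where $\vartheta_i$ maps $Z_{pk}$ to $Z_{p(k+i)}$.
This operator is the divided power $(\ad e_i)^p/p!$ mentioned in the Introduction.
The classification of extensions is natural, and so $\phi_i(s)$ acts on $\bigoplus_kZ_{pk}^*$ by $\psi\mapsto\psi\circ\Phi(s)^{-1}$.
Therefore,
\begin{equation}\label{eq:dual}
\theta_i\psi=-\psi\circ\vartheta_i.
\end{equation}

The last equation of the next lemma is the decisive one.
It reaches $z_{pk}$ precisely in the residue class $k\equiv0\pmod p$, where the first equation does not.

\begin{lemma}\label{lemma:theta}
Let $j\ge1$ and $k=i+j$.
Then we have
\begin{align*}
\vartheta_iz_{pj}&=k\,z_{pk},\\
\vartheta_ib_j&\equiv(j-i)b_k\pmod{\F z_{pk}},\\
\vartheta_ib_j&=(j-i)(b_k+\lambda_iz_{pk})\qquad\textrm{if $p\mid k$.}
\end{align*}
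Furthermore, $\vartheta_1b_1=0$.
\end{lemma}

\begin{proof}
The first equation follows from Lemma~\ref{lemma:lift}, because Lucas' theorem gives
$i^p\binom{pj/i+p}{p}\equiv i(j/i+1)=k$.
For $i=1$ the automorphism $\Phi(s)$ fixes $e_1$, and hence $b_1=e_1^{[p]}$.
This shows $\vartheta_1b_1=0$.

Define $\eta\colon L\to Z$ by $\eta(y)=\sigma(y)^{[p]}-\sigma(y^{[p]})$.
Thus, $\eta(e_n)=b_n+\epsilon_n\lambda_iz_{pn}$.
Lemma~\ref{lemma:lift} yields
\begin{equation}\label{eq:eta}
\Phi(s)\eta(e_j)=\eta\Bigl(\sum_{m\ge0}s^my_m\Bigr),
\end{equation}
where $y_m=\gamma_me_{j+mi}$ and $\gamma_m=i^m\binom{j/i+m-2}{m}$.
In particular, $\gamma_1=j-i$.
By Jacobson's formula for the $p$th power of a sum, $\eta$ is $p$-semilinear on any subalgebra where $\sigma$ is a Lie homomorphism.
We have
\begin{equation}\label{eq:defect}
[\sigma e_n,\sigma e_m]-\sigma[e_n,e_m]=w_i(n)z_{n+m},
\end{equation}
where $w_i(n)=w(n)-2\lambda_in=(n-i)n(n+i)/6$.
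Here we have used that $m\equiv-n\pmod p$ whenever $z_{n+m}\neq0$.
Hence $\eta$ is $p$-semilinear modulo the span of the $z_n$, and the coefficient of $s^p$ in Equation~\eqref{eq:eta} gives the second equation.

Now suppose $p\mid k$, whence $\eta(e_j)=b_j$.
The third equation says that the coefficient of $s^p$ on the right-hand side of Equation~\eqref{eq:eta} equals $\eta(y_1)$.
That coefficient only involves $y_0,\ldots,y_p$.

Assume first $p>3$.
The $e_n$ with $n\equiv0,\pm i\pmod p$ span a subalgebra, and $\sigma$ is a Lie homomorphism on it according to Equation~\eqref{eq:defect}.
(These are the index sets of certain subgroups of $\Nott(\F_p)$ introduced by Ershov in~\cite{Ers04}.)
That subalgebra contains $y_0$, $y_1$, $y_2$ and $y_p$.
For $3\le m<p$ we have $y_m=0$, because the numerator of $\gamma_m$ has the factor $j+i$.
The conclusion follows by semilinearity.

If $p=3$, the coefficient of $s^3$ in $(\sum_ms^my_m)^{[3]}$ is
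\[
y_1^{[3]}+[y_0,[y_0,y_3]]+[y_0,[y_1,y_2]]+[y_1,[y_0,y_2]],
\]
and the same formula holds in $M$ for the elements $\sigma y_m$.
Since $[y_0,y_3]=0$, Equation~\eqref{eq:defect} shows that the coefficient we want is
\[
\eta(y_1)+i\gamma_1\gamma_2\bigl(w_i(j)+2w_i(j+i)\bigr)z_{3k}.
\]
As $w_i(j)+2w_i(j+i)=jk^2/2\equiv0\pmod3$, the conclusion holds here too.
\end{proof}

\begin{cor}\label{cor:theta}
The operators $\theta_1$ and $\theta_2$ have the following properties:
\begin{itemize}
\item[(a)]
if $k\ge3$, no nonzero element of $H^2_{pk}$ is killed by both;
\item[(b)]
if $k\ge3$ and $k\not\equiv0,2\pmod p$, then $\theta_1$ is injective on $H^2_{pk}$;
\item[(c)]
the kernel of $\theta_1$ on $H^2_{2p}$ is $T_{2p}$, and all forms in $\theta_1H^2_{2p}$ vanish on $b_1$;
\item[(d)]
if $p=3$ then $\theta_iH^2_{3k}\subseteq T$.
\end{itemize}
\end{cor}

\begin{proof}
In view of Equation~\eqref{eq:dual}, Assertion~(a) says that the subspace
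$S=\vartheta_1Z_{p(k-1)}+\vartheta_2Z_{p(k-2)}$ equals $Z_{pk}$.
If $p\nmid k$ then $S$ contains $z_{pk}$.
Hence it contains $(k-2)b_k$ and $(k-4)b_k$, one of which is nonzero.
If $p\mid k$ then $S$ contains $b_k+\lambda_1z_{pk}$ and $b_k+\lambda_2z_{pk}$, and $\lambda_1\neq\lambda_2$.
This proves~(a).
Under the hypotheses of~(b) the argument only needs $\vartheta_1$.
Assertion~(c) follows from $\vartheta_1b_1=0$ and $\vartheta_1z_p=2z_{2p}$.
Finally, if $p=3$ then $\vartheta_i$ kills every $z_n$, because $n$ and $n+3i$ cannot both be multiples of $9$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof_main}

\subsection{Conditions for a class to survive}

We allow any $f$ in this subsection, as we will need its conclusions again in Section~\ref{sec:nonprime}.

\begin{lemma}\label{lemma:survive}
Let $\xi\in E^2$ be homogeneous of degree $n$.
\begin{itemize}
\item[(a)]
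If $n\le p+1$ then $\xi$ survives.
If $n=2p$ then $\xi$ survives exactly when $\partial_1\xi=0$.
\item[(b)]
If $\xi$ survives, $p\mid n$, and $\theta_{1,\nu}\xi=0$ for all $\nu$, then
$\sum_\nu h_{2,\nu+1}\cdot\theta_{2,\nu}\xi=0$ in $E^3$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion~(a) holds because $E^3$ vanishes in degrees less than three.
According to Proposition~\ref{prop:H2}(b), the components of $E^2$ of degree prime to $p$
are spanned by classes of degree less than $p$ and by products of elements of $E^1$.
Each $\theta_{1,\nu}$ kills those.
Hence $\partial_1E^2$ lies in degrees congruent to $1$ modulo $p$.
The sum in~(b) belongs to $\partial_1E^2$ by Proposition~\ref{prop:ss}(c), but its degree is congruent to $2$.
Therefore, it vanishes.
\end{proof}

In the rest of this section $f=1$.
Thus, $E^*=H^*$ and $\partial_1\xi=h_1\cdot\theta_1\xi$.

\subsection{Multiplication by $h_1$ and $h_2$}

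In terms of the generators $x=e_1$ and $y=e_2$, the left-normed brackets $v_1=[yx^{p-2}]$ and $v_2=[v_1xyx^{p-3}]$ of~\cite{AM}
are nonzero multiples of $e_p$ and $e_{2p}$ when $p>3$.
We obtain the first assertion below by comparing two steps along $v_1$ with one step along $v_2$.

\begin{lemma}\label{lemma:cup}
Suppose $p>3$.
\begin{itemize}
\item[(a)]
If $k\ge3$, multiplication by each of $h_1$ and $h_2$ is injective on $H^2_{pk}$.
\item[(b)]
If $p\ge7$ and $pk>7$, multiplication by $h_1$ is injective on $H^2_{pk}$.
\item[(c)]
If $p=5$, multiplication by $h_1$ has rank one on $H^2_{10}$.
\end{itemize}
\end{lemma}

\begin{proof}
In all these cases $h_iT_{pk}\neq0$, by Proposition~\ref{prop:H2}(c).
If $h_i\omega_{pk}\neq0$ in $H^3(L)$, it follows that multiplication by $h_i$ is injective on $H^2_{pk}$.
Otherwise Proposition~\ref{prop:sequence} shows that its image is $h_iT_{pk}$, of dimension one.

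Set $n=pk+i$.
The product $h_i\omega_{pk}$ vanishes exactly when some $2$-cochain $c$ of degree $n$ satisfies
\begin{equation}\label{eq:cup}
J(j,m)=\delta_{ij}w(m)+\delta_{im}w(l)+\delta_{il}w(j)
\end{equation}
for all positive $j,m,l$ with sum $n$, with $J$ as in Equation~\eqref{eq:J}.

To prove~(a), suppose such $c$ exists.
After subtracting a coboundary we may assume $c_p=0$.
If $p\mid j$ then the right-hand side of Equation~\eqref{eq:cup} vanishes, because $m=i$ implies $p\mid l$.
Hence
\[
m\,c_{j+m}=(i-2m)c_j+(m-i)c_m\qquad\textrm{if $p\mid j$ and $j+m<n$.}
\]
Taking $j=p$ we find $c_m=0$ for all multiples $m<pk$ of $p$.
These include $2p$, as $k\ge3$.
For $p\nmid m$ the choices $j=p$ and $j=2p$ now give
\[
c_{m+p}=(1-i/m)c_m\qquad\textrm{and}\qquad c_{m+2p}=(1-i/m)c_m,
\]
each valid as long as its indices are less than $n$.
If $0<m<p$ and $m\neq i$ then $1-i/m\neq0,1$, and so applying the former equation twice and comparing with the latter we get $c_m=0$.
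The former equation then shows that $c_m=0$ for all $m$ except, possibly, $i$ and $pk$.
Equation~\eqref{eq:cup}, with $j=i$ and $m=p+1,p+2$, becomes $2c_i=0$ and $4c_i=1$.
This contradiction proves~(a).

Now let $i=1$ and $pk>7$, whence $n\ge11$.
This time we normalize a solution $c$ by $c_1=0$.
Equation~\eqref{eq:cup} includes
\begin{align*}
J(1,m)&=(m-1)c_{m+1}-(m+1)c_m=w(m)\qquad\textrm{for $2\le m\le6$,}\\
J(2,3)&=c_5+7c_2-6c_3=0,\\
J(2,5)&=3c_7+11c_2-8c_5=0.
\end{align*}
The first set of equations gives $c_3=3c_2+1$, $c_4=6c_2+4$ and $c_5=10c_2+10$.
Then $J(2,3)=0$ gives $c_2=4$, and hence
\begin{equation}\label{eq:values}
(c_1,\ldots,c_6)=(0,4,13,28,50,80).
\end{equation}
The remaining two equations read $5c_7=595$ and $3c_7=356$.
They imply $1785=1780$ in $\F$, that is, $p=5$.
This proves~(b).

Finally, let $p=5$ and $n=11$.
The values~\eqref{eq:values} satisfy $c_6=-c_5$ in $\F$, and so they define a cochain.
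Both sides of Equation~\eqref{eq:cup} are alternating in $(j,m,l)$, so we only need to check it for $j<m<l$.
The cases $(j,m)=(1,2),(1,3),(1,4),(2,3)$ hold by construction.
The only other case is $J(2,4)=2c_6+9c_2-7c_4=0$, which holds as well.
Thus, $h_1\omega_{10}=0$, and~(c) follows.
\end{proof}

\subsection{Proving that no class of high degree survives}

By Proposition~\ref{prop:H2}, every degree greater than $p$ which occurs in $H^2$ is a multiple of $p$.

\begin{prop}\label{prop:high}
Suppose $k\ge4$, or $k=3$ and $p\ge7$.
If $\xi\in H^2_{pk}$ survives then $\xi=0$.
\end{prop}

\begin{proof}
We have $h_1\cdot\theta_1\xi=\partial_1\xi=0$.
Assume first $p>3$.
Multiplication by $h_1$ is injective on $H^2_{p(k-1)}$ by Lemma~\ref{lemma:cup}, and so $\theta_1\xi=0$.
If $k$ equals $3$ or $4$ then Corollary~\ref{cor:theta}(b) gives $\xi=0$.
If $k\ge5$ then Lemma~\ref{lemma:survive}(b) gives $h_2\cdot\theta_2\xi=0$, whence $\theta_2\xi=0$ by Lemma~\ref{lemma:cup}(a).
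Now $\xi=0$ follows from Corollary~\ref{cor:theta}(a).

If $p=3$ then $\theta_1\xi$ and $\theta_2\xi$ belong to $T$, by Corollary~\ref{cor:theta}(d).
The products $h_1\cdot\theta_1\xi$ and $h_2\cdot\theta_2\xi$ have degrees $3k-2$ and $3k-4$.
Those are at least $8$, and hence not exceptional.
Proposition~\ref{prop:H2}(c) gives $\theta_1\xi=0$ and then, together with Lemma~\ref{lemma:survive}(b), it gives $\theta_2\xi=0$.
We conclude as before.
\end{proof}

\subsection{The classes of degree at most $3p$}

All classes of degree at most $p$ survive.
According to Proposition~\ref{prop:H2}, a basis for them has degrees
\begin{equation}\label{eq:low}
(3),\qquad(5,5),\qquad(5,7,7),\qquad(5,7,p,p),
\end{equation}
for $p=3$, $p=5$, $p=7$ and $p\ge11$, respectively.

In degree $2p$ the surviving classes form the kernel of $\partial_1$.
That contains $T_{2p}$, by Corollary~\ref{cor:theta}(c).
If $p=3$ then $T_{2p}$ is the whole of $H^2_{2p}$.
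If $p\ge11$ then the kernel equals $T_{2p}$, by Lemma~\ref{lemma:cup}(b) with $k=1$.
In both cases we get one basis element.

For $p=5,7$ we claim that the whole two-dimensional space $H^2_{2p}$ survives.
By Proposition~\ref{prop:H2}(d) we have $H^3_{p+1}=h_1T_p$.
Restrict to the subalgebra $\F e_1$, whose restricted enveloping algebra is $\F[e_1]/(e_1^p)$.
Its cohomology ring is $\Lambda(h_1)\otimes\F[\beta]$, and a class $\psi\in H^2_p$ restricts to $\psi(b_1)\beta$, for a suitable choice of the generator $\beta$.
Hence restriction is injective on $H^3_{p+1}$, and so $h_1\psi=0$ whenever $\psi(b_1)=0$.
Corollary~\ref{cor:theta}(c) now shows $\partial_1H^2_{2p}=0$, as claimed.

In degree $3p$, Proposition~\ref{prop:high} leaves only $p=3,5$ to consider.
For those primes $\partial_2$ takes values in the exceptional degree $p+2$, and all later differentials in degrees at most $3$.
They vanish by Proposition~\ref{prop:H2}(d), and so the surviving classes again form the kernel of $\partial_1$.
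If $p=3$ then $\partial_1$ takes values in $H^3_7=0$, and the whole two-dimensional space $H^2_9$ survives.
If $p=5$ then $\theta_1\colon H^2_{15}\to H^2_{10}$ is an isomorphism of two-dimensional spaces, by Corollary~\ref{cor:theta}(b).
Lemma~\ref{lemma:cup}(c) then shows that the kernel of $\partial_1$ on $H^2_{15}$ has dimension one.

Adding these contributions to~\eqref{eq:low} we obtain the four lists of Theorem~\ref{thm:main}, whose proof is complete.

\section{Nottingham groups over non-prime fields}\label{sec:nonprime}

When $f>1$ the products in Proposition~\ref{prop:ss} involve two different tensor factors of $E^*$.
They cannot vanish unless one of their terms does, and so Lemma~\ref{lemma:cup} is not needed.

\begin{proof}[Proof of Theorem~\ref{thm:nonprime}]
We have seen that $d(\Nott(\F_q))=2f$.
Writing $H^m_{(\nu)}$ for the copy of $H^m$ in the factor $\nu$, we have
\[
E^2=\bigoplus_\nu H^2_{(\nu)}\oplus\bigoplus_{0\le\mu<\nu<f}H^1_{(\mu)}\otimes H^1_{(\nu)}.
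\]
The latter sum has dimension $2f(f-1)$ and lies in degrees at most $4\le p+1$.
It survives by Lemma~\ref{lemma:survive}(a), and so do the classes of degree at most $p$ in each $H^2_{(\nu)}$.

It remains to consider $\xi=\sum_\nu\xi_\nu$, with $\xi_\nu\in H^2_{(\nu)}$ of degree $pk$ and $k\ge2$.
The terms of
\[
\partial_1\xi=\sum_\nu h_{1,\nu+1}\cdot\theta_1\xi_\nu
\]
lie in the distinct K\"unneth summands $H^1_{(\nu+1)}\otimes H^2_{(\nu)}$ of $E^3$.
Hence $\partial_1\xi=0$ exactly when $\theta_1\xi_\nu=0$ for all $\nu$.
For $k=2$, Lemma~\ref{lemma:survive}(a) and Corollary~\ref{cor:theta}(c) show that the surviving classes form $f$ copies of $T_{2p}$.
If $k\ge3$ and $\xi$ survives, then Lemma~\ref{lemma:survive}(b) and the same separation of summands give $\theta_2\xi_\nu=0$ for all $\nu$.
Hence $\xi=0$, by Corollary~\ref{cor:theta}(a).

Thus, each $H^2_{(\nu)}$ contributes the classes listed in~\eqref{eq:low} and one class of degree $2p$.
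Their number is $2$, $3$, $4$ or $5$ for $p=3$, $p=5$, $p=7$ or $p\ge11$, respectively.
In each case this equals $\min\{5,(p+1)/2\}$, and the formula for $r(\Nott(\F_q))$ follows.
\end{proof}

\end{document}
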